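# Noncommutative Schur functions and Assaf switchboards of level four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a tableau expansion of every noncommutative Schur function modulo Assaf's relations of level 4, for words without repeated letters. The expansion also holds modulo the ideal of Blasiak and Fomin, and so strengthens their main positivity theorem. It follows that every connected component of Assaf's graph for an LLT polynomial of four ribbons is Schur positive.

## 1. Introduction

Fomin and Greene [FG] showed that many Schur positivity results follow from writing a noncommutative Schur function $\mathfrak J_\lambda(\mathbf u)$ as a sum of monomials modulo a suitable ideal. Blasiak and Fomin [BF, Theorem 2.14] obtained such an expansion modulo a smaller ideal $I_{\rm B}$, which still contains all Knuth relations on three distinct letters.

LLT polynomials require giving up some of these relations. In Assaf's graphs of level $k$ [A], a Knuth relation on $a<b<c$ is replaced by a rotation relation when $c-a\le k$. The components of these graphs are conjectured to be Schur positive [BF, Conjectures 2.16 and 4.21]. Assaf proved this for $k\le2$, and Roberts [R] extended her result to tuples of diameter at most 3. The case with only rotations is treated in [A, NS].

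Blasiak [B] found a tableau rule for LLT polynomials with $k=3$. Positive formulas for all modified Macdonald polynomials appeared recently [GGQZ, JJL]. These results concern whole polynomials, not individual components.

This paper treats level 4. Specifically, we

- expand $\mathfrak J_\lambda(\mathbf u)$ positively, for every $\lambda$, modulo the intersection of $I_{\rm B}$ with the level 4 ideal for words without repeated letters (Theorem 2.2; proof in Sections 3–5);
- deduce Assaf's conjecture for these words, with an explicit rule (Corollary 2.4);
- show that positivity fails at level 4 if the choice between Knuth and rotation relations is left open (Proposition 2.5).

The conjecture for $k\ge5$, and for repeated letters at level 4, is not settled here. Section 2 contains all the main statements.

## 2. Reading words and Schur positivity

We use the notation of [BF]. Let $\mathcal U=\mathbb Z\langle u_1,\dots,u_N\rangle$, let $e_p(\mathbf u)$ be the sum of the strictly decreasing monomials of degree $p$, and for $l=\lambda_1$ put
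$$\mathfrak J_\lambda(\mathbf u)=\sum_{\pi\in\mathcal S_l}\operatorname{sgn}(\pi)\,e_{\lambda'_1+\pi(1)-1}(\mathbf u)\cdots e_{\lambda'_l+\pi(l)-l}(\mathbf u).$$
We write $a$ for $u_a$. Two letters are *far* if they differ by at least 5, and *near* otherwise. Set $I=I_{{\rm A},4}+I_{\rm st}$. Modulo $I$, words with a repeated letter vanish, and for $a<b<c$
$$bac\equiv bca,\ \ acb\equiv cab\quad(a,c\text{ far}),\qquad bac\equiv acb,\ \ bca\equiv cab\quad(a,c\text{ near}).$$
The ideal $I_{\rm B}$ imposes the first two relations for all $a<b<c$, together with $bba+aba\equiv bab+baa$ for $a<b$.

Tableaux are drawn in the English convention and written row by row, as in $12/34$. A *block* is a rectangle of cells whose entries are distinct and form an interval. Explicit letters are understood up to adding a constant, and $\bar k=-k$.

**Definition 2.1.** Let $T$ be a tableau with distinct entries. Build a word $\operatorname{tr}(T)$ by inserting the entries in decreasing order. Each entry goes immediately after its south neighbor or immediately before its east neighbor, whichever of the existing neighbors is smaller. An entry with neither neighbor goes between the letters of the columns to its left and those of the columns to its right.

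Every block occupies a factor of $\operatorname{tr}(T)$, since later letters attach to it only west of its SW cell or north of its NE cell. Define $\operatorname{read}(T)$ by the following replacement in each *exceptional* block. These blocks are disjoint by Lemma 4.2.

| exceptional block | factor of $\operatorname{tr}(T)$ | replacement |
|---|---|---|
| 13/25/46 | 421653 | 426513 |
| 12/35/46 | 436512 | 431652 |
| 124/356 | 356124 | 315624 |
| 134/256 | 215634 | 256134 |

If $T$ has a repeated entry, let $\operatorname{read}(T)$ be its column reading word.

**Theorem 2.2.** *For every partition $\lambda$,*
$$\mathfrak J_\lambda(\mathbf u)\equiv\sum_{T\in{\rm SSYT}(\lambda;N)}\mathbf u_{\operatorname{read}(T)}\pmod{I_{\rm B}\cap(I_{{\rm A},4}+I_{\rm st})}.$$

**Example 2.3.** For $\lambda=(2,2,2)$ and $N=6$, the standard tableaux give $321654$, $426513$, $562143$, $431652$, $563412$. This is the expansion found by computer in [BF, (7.2)].

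**Corollary 2.4.** *Let $\Gamma$ be an Assaf switchboard of level 4 whose words have no repeated letters. The coefficient of $s_\lambda$ in $F_\Gamma$ is the number of tableaux $T$ of shape $\lambda$ such that $\operatorname{read}(T)$ is a vertex of $\Gamma$. In particular, $F_\Gamma$ is Schur positive.*

*Proof.* The sum of the vertices lies in $I^\perp$. Apply Theorem 2.2 and [BF, Proposition 2.9]. ∎

The cells of a tuple of ribbons have distinct shifted contents. So the corollary covers all components of the LLT switchboards of four ribbons. These include the LLT polynomials in the formula of [HHL] for Macdonald polynomials with four columns.

The ideal $I_{{\rm L},\le k}$ of [BF, Definition 7.7] makes letters at distance greater than $k$ commute, and imposes only $bac+cab\equiv bca+acb$ on the other triples. Positivity holds for $k=3$ and fails for $k=5$ [BF, Section 7].

**Proposition 2.5.** *For $N\ge6$, $\mathfrak J_{(2,2,2)}(\mathbf u)$ is not $\mathbb Q$-monomial positive modulo $I_{{\rm L},\le4}$.*

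*Proof.* The vector $\gamma\in I_{\rm S}^\perp$ of [BF, Corollary 3.9] is a sum of twenty permutations, and $\langle\mathfrak J_{(2,2,2)},\gamma\rangle=-1$. Its words with 1 adjacent to 6 are $432165$, $432615$, $261543$, $216543$. Swapping 1 and 6 permutes these four words, so $\gamma\in I_{{\rm L},\le4}^\perp$. ∎

## 3. Passing lemmas

From now on $\equiv$ is congruence modulo $I$. The relations are invariant under reversing words and under negating letters. They imply
$$b[a,c]\equiv[a,c]b\qquad(a<b<c),\tag{3.1}$$
and both sides vanish if $a,c$ are far. In that case we call $b$ a *flank* for $a,c$.

The $e_p$ commute modulo $I$, and so do the $h_p$ [BF, Theorem 2.1, Corollary 2.4]. Since $I$ is generated by monomials and differences of monomials, we obtain:

(3.2) A nonzero product of two decreasing words, of lengths $p,q$, is congruent to such a product with lengths $q,p$. The same holds for increasing words.

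**Lemma 3.1.** *Let $A$ be a set of letters $\le y-5$.*

(a) *If $uWy\equiv uyW$ for all increasing words $W$ in $A$ of length at most $m$, then the same holds whenever $W$ is a product of $m$ decreasing words in $A$.*

(b) *The hypothesis of* (a) *holds if $u$ is increasing of length $m$, with letters between $\max A$ and $y$.*

(c) *Let $Cv$ be decreasing with $|C|=m$. Let $w$ be a product of $m$ increasing words whose letters exceed those of $C$ and are far from those of $v$. Then $Cvw\equiv Cwv$.*

*Proof.* (a) Induct on $|W|$. If $W$ is nonzero and not increasing, then by (3.2) we may assume that it ends in a descent $b'b$. Now $b'$ is a flank for $b,y$, and induction applies.

(b) Write $W=W'b$. By (3.2), $uW'$ is zero or congruent to a word ending in an increasing factor of length $m$. As $|W'|<m$, the last letter of this factor comes from $u$, so it is a flank for $b,y$. Induct again.

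(c) Negate the letters in (a) and (b), and move the letters of $v$ one at a time, starting with the last. ∎

Put $E_n(x)=(1+xu_n)\cdots(1+xu_1)$. For $\alpha\in\mathbb Z^l$ and $f\in\mathcal U[x_1,\dots,x_l]$ define
$$\Delta_\alpha(f)=\sum_\pi\operatorname{sgn}(\pi)\Big[\prod_jx_j^{\alpha_j+\pi(j)-j}\Big]f.$$
Write $f\simeq g$ if $\Delta_\alpha(pfq)\equiv\Delta_\alpha(pgq)$ whenever $p,q$ do not involve the variables of $f$ and $g$.

**Lemma 3.2.** *Let $\delta c=\sum_{a\le n}[a,c]$ for $c>n$. Then*
$$E_n(x)\,c\equiv(c+x\,\delta c)E_n(x).\tag{3.3}$$
*Suppose $\alpha_j=\dots=\alpha_{j+m}$ with $m\ge1$. Put $E=E_n(x_j)$ and $G=E_n(x_{j+1})\cdots E_n(x_{j+m})$. Then:*

- *$x_j^sEG\simeq0$ for $1\le s\le m$;*
- *$EwG\simeq wEG$ for every word $w$ of at most $m$ letters, all $>n$;*
- *if $m=1$, then $x_j^2EG\simeq-x_jx_{j+1}EG$.*

*Proof.* The product $(1+xc)E_n(x)$ commutes with $c+\sum_{a\le n}a$. The part of this identity linear in $c$ gives (3.3).

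Next, $EG$ is symmetric in its variables. Multiplying by $x_j^s$ makes rows $j$ and $j+s$ of the determinant equal, which proves the first item. The second follows from the first and (3.3). The third follows in the same way from the symmetry of $(x_j+x_{j+1})EG$. ∎

## 4. Reading orders

Far letters do not commute modulo $I$. We show that they can nevertheless be exchanged within reading words. The use of arrows on $2\times2$ squares comes from [B].

**Definition 4.1.** The *boxes* are the blocks
$$V_1=13/25/46,\quad V_2=23/15/46,\quad H_1=124/356,\quad H_2=124/365.$$
An *array* $F$ is obtained from a skew tableau with distinct entries by changing some blocks $V_1$ to $V_2$ and some blocks $H_1$ to $H_2$.

The *head* of a box is its $2\times2$ square containing the NE cell. A *wing* is the square one step west of the head of a $V_2$, or one step south of the head of an $H_2$. Squares other than heads and wings are *ordinary*; they are increasing.

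A square $ab/dc$ is *near* if $a,c$ are near. It then has *type P*, with an arrow $c\to a$, if $b<d$. It has *type N*, with an arrow $a\to c$, if $d<b$. Heads receive the opposite type.

Let $\prec$ be generated by the arrows and by the relations $p\prec q$ for $p\ne q$ weakly southwest of $q$. This is a partial order, because arrows stay within diagonals and the other relations increase content.

The *mirror* reflects an array in the SW–NE axis and negates its letters. It preserves $\prec$, and it interchanges P with N and $V_i$ with $H_i$.

Entries of an array increase toward the southeast, except for the one transposed pair in each $V_2$ or $H_2$. Thus an outside cell weakly NW of the SE corner of a block is smaller than the whole block, and dually. In particular, an ordinary near square crossing the north or south side of a block is P, and one crossing its west or east side is N.

**Lemma 4.2.** *In an array, distinct boxes and exceptional blocks are disjoint, and incomparable cells have far entries.*

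*Proof.* Suppose two such blocks overlap. Their entries form an interval, so their union fills its bounding rectangle. Hence the last rows or columns of one, holding its largest letters, are the first rows or columns of the other. A box cannot be cut in this way. The block $12/35/46$ can be cut only after its first row, and $134/256$ only after its first column, so the two cuts cannot match.

Opposite NW and SE corners of a rectangle with at least six cells differ by at least 5, unless one of them is a transposed cell. Inside $V_2$ we have $6\prec5\prec2$, and outside cells SE of its 2 have entries $\ge7$. Take an outside cell strictly NW of its 1, other than the diagonal neighbor. At least five more outside cells lie between this cell and the SE corner of the box, and at most one of them has a smaller entry. So its entry is $\le\bar4$. The case of $H_2$ is the mirror image. ∎

Adjacent squares below share two cells.

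**Lemma 4.3.** *Let $Q=ax/dc$ be a square of type P that is not a wing.*

(i) *If the square to its left is P, the two form a block $123/456$.*

(ii) *If the square below is N, the two form $V_1$ or $12/35/4s$ with $s\in\{6,7\}$.*

(iii) *If the square above is N and the square to the left of that one is P, these two form $H_1$, and the row beneath it is $789$.*

(iv) *Suppose the square with NW corner $c$ is N and is not a wing. Then the two squares span a $3\times3$ block with center 5. Its first two columns form $12/35/4s$, $V_1$ or $V_2$, or its last two rows form the mirror image of one of these.*

*Proof.* The counts above give the following, together with the mirror statements.

- The square east of the head of $V_i$ is far unless it is a wing.
- The squares north and south of the wing of $V_2$ are far.
- The square west of the head of $V_i$ is not P, and the square north of it is not N.

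So, apart from the boxes named, only ordinary squares occur in (i)–(iii).

In (i), the first five letters are consecutive and the last is then 6. The two possibilities are $123/456$ and $H_1$, and the head of $H_1$ is N.

In (ii), if $g$ is below $d$, then $a<x<d<g<c\le a+4$.

In (iii), if $x'$ is above $x$, then $a<x'<x<d<c$ are consecutive. An ordinary P square on the left forces $a-1$ to be west of $a$. This leaves no letter for the cell west of $d$.

In (iv), the two extreme entries differ by at most 8, so the nine entries are consecutive. Exactly one of the SW and NE corners is smaller than 5, which gives the two alternatives. ∎

A *tail* of a column is a decreasing word, read immediately after the top entry of that column. Its letters must be smaller than that entry, and smaller than every entry that is not the NW corner of a P square. The tail of an empty column is read between the columns on its two sides.

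**Proposition 4.4.** *For fixed tails, all linear extensions of $\prec$ give congruent words.*

*Proof.* We prove this for every order ideal $\Theta$. For the induction we allow $\Theta$ to carry *seals* of the following two kinds, and their mirror images.

**(S1)** The ideal contains the NW, SW and SE cells $d,g,s$ of an ordinary N square, but no cell weakly NE of the north or east neighbor of $d$. Move the letter $m=F(g)$ to $d$, give $g$ a letter $\le F(d)$, and reverse the arrow. We require:

- every cell of $\Theta$ weakly SE of the east neighbor of $s$ has entry $\ge m+5$ in $F$ (in the mirror image this must hold for tail letters too);
- the new letter at $g$ is far from its SE neighbor;
- the square with NE corner $g$ is far;
- no P arrow starts at $d$ or $g$.

If $d$ is a top cell, it may carry any decreasing tail with letters $<m$.

**(S2)** The ideal contains the five cells of an $H_2$ other than its NE cell. The cell $g$ holding 2 is the only cell of $\Theta$ weakly NE of $g$. Refill these cells as in $H_1$, making the left square N and the right square P.

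In both cases, erase arrows between letters that are now far. Add the relation $q\prec g$ for every $q\ne d$ in a row above $g$. Smaller ideals inherit these letters and relations.

Incomparable cells still have far letters. Only one case is not immediate: the moved letters $m$ of an (S1) and $m'$ of a mirrored (S1). Then $m$ is smaller than the NE entry of its square and $m'$ is larger than the NE entry of its square. The second NE cell is strictly SE of the first, so $m'-m\ge5$.

Induct on $|\Theta|$, and then on the number of unsealed boxes $V_2,H_2$. Linear extensions with the same last cell give congruent words. For maximal cells, write $x\sim y$ if those ending in $x$ are congruent to those ending in $y$. This is an equivalence relation, and we must show that it has one class.

Let $x$ be NW of $y$. Put $\Omega=\Theta\setminus\{x,y\}$ and let $u$ be its word, which we may reorder freely. The cell $y$ has no tail, and it passes the tail of $x$ by Lemma 3.1. So it is enough to show $uxy\equiv uyx$.

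*Step 1: flanks.* Choose $z_0$ maximal among the cells of $\Omega$ in the rectangle spanned by $x$ and $y$. Its letter lies between theirs. Indeed, if $x$ is larger than its south neighbor, then the SE neighbor of $x$ precedes $x$, so the south neighbor is not maximal; dually for $y$. Also $z_0$ has no tail.

If $z_0$ is maximal in $\Omega$, it is a flank and we are done. Otherwise an arrow leads from $z_0$ out of the rectangle, in one or both of two ways:

- *P-blocked:* $z_0$ is the SE cell of a P square with NE cell $x$;
- *N-blocked:* $z_0$ is the NW cell of an N square with NE cell $y$.

Seals do not affect this analysis or the one below. Consider an unmirrored seal. Then $y$ is neither $g$ nor $d$, and a pair with $x=g$ is not P-blocked. So the squares whose arrows were changed never block a pair. They also do not meet a blocking square in any of the ways listed in Lemma 4.3 or its mirror image. In (S2), the former wing is now an ordinary P square or far.

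If $g\notin\Omega$, the added relations play no role in $\Omega$. If $g\in\Omega$, then $x=d$ or $x$ lies weakly below the row of $g$. A chain that climbs above this row does so from a cell SW of $g$, so again the added relations give nothing new.

*Step 2: other maximal cells.* Suppose the pair is P-blocked and $\Theta$ has a maximal cell $z$ strictly NW of $x$. Then $x$ is a flank for $z,y$, so $z\sim y$, and it suffices to prove $z\sim x$. The pair $(z,x)$ is not N-blocked, because the square with NE cell $x$ is P. This reduction therefore moves only northwest, and it terminates. The mirror reduction applies to N-blocked pairs.

We may thus assume that a P-blocked pair has no such $z$, and dually. Let $Q=ax/dc$ be the blocking P square. Every cell of $\Omega$ that is $\succ a$ lies strictly NW of $x$. A maximal one among them must now precede $x$. Hence there are none, unless the square above $Q$ is N; in that case they lie in the interval from $a$ to its north neighbor.

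*Step 3: P-blocked pairs.* In each case we place the displayed cells at the end of $u$. Step 2 and Lemma 4.3 show that they form an upper set. The symbols $v,v'$ denote possible tails.

(a) *$Q$ is a wing.* Then $x$ is the 5 of an $H_2$. As in Step 2, no cell of $\Omega$ is $\succ$ its 2. By induction we must compare $u'62v5y$ with $u'y62v5$. We have $62v5\equiv625v\equiv562v$. This turns both words into linear extensions of an ideal with one more seal (S2), and induction applies.

(b) *The pair is also N-blocked.* By (a) and its mirror image, assume neither square is a wing. Then Lemma 4.3(iv) applies. The word $u$ ends with five letters from the lower two rows, followed by $av$. These five letters can be rewritten as follows:
$$4ps59\equiv4p59s\equiv p549s\equiv p594s\qquad(p\le3),$$
$$6td59\equiv td659\equiv td596\equiv5td96\equiv5t9d6\qquad\big((d,t)=(3,7),(4,7),(4,8)\big),$$
$$69458\equiv64958\equiv64895\equiv48695\equiv48956.$$
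Each result ends in an increasing pair between $x$ and $y$. Apply Lemma 3.1(a),(b) to $W=avx$ and to $W=av$.

In the remaining cases no N arrow leads from $c$ into $\Omega$.

(c) *$Q$ is the head of $V_2$.* Here $u$ ends in $152v$ and $x=3$. We have $152\equiv215$, and $15t\equiv1t5$ for $t\le0$. So the word $15$ satisfies the hypothesis of Lemma 3.1(a) with $m=2$.

(d) *The square to the left of $Q$ is P.* Then $ux$ ends in $456\cdot1v\,2v'\,3$. Apply Lemma 3.1 with $m=3$.

(e) *The square below $Q$ is N.* By Lemma 4.3(ii), its SW, NW and SE letters are $4,p,s$ with $p\in\{2,3\}$. They can be made consecutive, since a further N square below would turn this one into the head of a $V_1$. Apply $4ps\equiv ps4$.

This is a seal (S1) on $\Omega\setminus\{a,c\}$. Each cell in the first requirement exceeds eight entries $\ge1$, so it is $\ge9$. The SE neighbor of the cell of 4 is $\ge8$. The other two requirements hold because the entries to the west are $\le0$ and those to the south are $\ge6$.

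By induction the letter 4 moves to the end of this smaller ideal. So $ux\equiv u'\,45\,avx$ with $x\le3$, and Lemma 3.1 applies.

(f) *$Q$ lies beneath $H_1$, as in Lemma 4.3(iii).* Then $x=6$ and $u$ ends in
$$3895\,1v2v'\equiv3958\,1v2v'\equiv9358\,1v2v'\equiv935\,1v2v'\,8.$$
The last step is Lemma 3.1 for the word $35$. Now 8 is a flank.

(g) *Otherwise*, $ux$ ends in $dc\,W$. Here $W$ consists of $a$, possibly its north neighbor, a tail, and $x$. It is a product of two decreasing words, and $x<d<c<y$. Apply Lemma 3.1.

*Step 4: N-blocked pairs.* Use the mirror images of these arguments. The cells involved have no tails, with one exception. In the mirror of (e) the rows are $a'14/235$ or $124/356$, and the NW cell may be a top cell. Then $x$ lies just above the middle column. The tail is smaller than the six entries and the two entries above them, so it is far from the moved letter, as (S1) requires. ∎

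## 5. Proof of Theorem 2.2

If $T$ has distinct entries, $\operatorname{read}(T)$ is a linear extension of the southwest-to-northeast order on its cells. All such words are related by Knuth moves on distinct letters; this is Step 1 above with no arrows. So the congruence modulo $I_{\rm B}$ follows from [BF, Theorem 9.4 and Proposition 9.10].

Modulo $I$, we remove letters from the determinant in decreasing order, adapting the flagged expansions of [B, BF].

Call an array $F$ of shape $\lambda/\mu$ *admissible* if it has no block $12/35/46$ or $134/256$. Let its entries exceed $n$, and put $\alpha=\mu'$. For decreasing words $v=(v_1,\dots,v_l)$ with letters $\le n$, define $w(F,v)$ as follows.

- If the first letter of some $v_j$, placed on top of column $j$, completes a square $ab/dc$ with $b<d$ and $c-a\le4$, adjoin it to $F$. There is at most one such $j$, since $b,d,c\le n+4$.
- If this creates a block $124/356$, put $w(F,v)=0$.
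- Otherwise read any linear extension, with the remaining letters as tails.

By Proposition 4.4, the following is well defined modulo $I$:
$$J(F,n)=\Delta_\alpha\Big(\sum_vx_1^{|v_1|}\cdots x_l^{|v_l|}\,w(F,v)\Big).$$
We have $J(\varnothing,N)=\mathfrak J_\lambda(\mathbf u)$. Also $J(F,0)$ is the word of $F$ if $\mu=\varnothing$, and is zero otherwise.

Write $J(F,n)\equiv J(F,n-1)+\sum_jK_j$, where $K_j$ collects the terms in which $v_j$ begins with $n$. Normalize $n=0$. Let $E,E',E''$ stand for $E_{\bar1}$ in the variables $x_j,x_{j+1},x_{j+2}$. We display only the relevant factor and fix the tails of the other columns.

A *run* is a maximal set of columns with equal $\alpha_j$. Let $j,j+1$ lie in one run. If column $j+1$ of $F$ is empty, the two tails are adjacent and $K_j\equiv0$ by Lemma 3.2. Otherwise let $d<c$ be the two top entries.

A chain from $d$ to $c$ descends along N arrows, changes diagonal, and ascends along P arrows. So the cells strictly between $d$ and $c$ form a word $S$, which is empty unless the square with top row $dc$ is N. In that case, by the mirror of Lemma 4.3(iii), $S$ is its SE letter $s$, possibly followed by the east neighbor of $s$. The same holds for a wing. The one exception is $S=265$, when $c$ is the 1 of a $V_1$ whose west column is $\bar2,\bar1,0$.

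**Case 1: $c\ge4$.** The letters of $Sc$ are far from those of $E$. By Lemma 3.1(c),
$$x_j\,d\,0\,E\,Sc\,E'\equiv x_j\,d\,0\,Sc\,EE'\simeq0.$$
In the exception, pass $42651\equiv26\cdot45\cdot1$ instead, taking for $C$ the top two entries of column $j$ and the new letter. Thus $K_j\equiv0$.

In the other cases $c\le3$. If $S$ is nonempty, then $d=1$, $c=3$, the entry below $d$ is 2, and $s\in\{4,5\}$. We then read this 2 immediately before $d$.

**Case 2: column $j+2$ is in the run, with top entry $r\ge4$.** (If that column is empty, omit $S'r$ below.) Let $S'$ be the word between $c$ and $r$. It is increasing, since the exception would force $c\ge4$. Read the interval from $d$ to $r$ consecutively, ending with $cS'r$.

We claim that $K_j$ can be written with the factor
$$x_j\,\theta\,E\,c\,E'\,S'r\,E'',$$
where $\theta$ is a decreasing pair of letters in $[0,c)$. If $S$ is empty, take $\theta=d0$. Otherwise use
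$$210E4\equiv04\cdot21E\qquad\text{or}\qquad210E5\equiv15\cdot20E.$$
This is a seal (S1) with $m=2$ on the cells read before $c$. Its first requirement could fail only if the east neighbor of $s$ were 6. That gives the block $135/246$, where $c\prec6$, or the excluded block $134/256$. The other requirements are immediate. By the sealed form of Proposition 4.4, the 2 and its tail move to just before $c$, which proves the claim.

Now $cE'S'rE''\simeq cS'rE'E''$ by Lemmas 3.1 and 3.2. By (3.1), (3.3) and Lemma 3.1(c),
$$\theta\,E\,cS'r\equiv\theta cS'(r+x_j\delta r)E+x_j\,\delta c\;\theta\,S'r\,E.$$
So $K_j$ involves only $x_jEE'E''$ and $x_j^2EE'E''$. Hence $K_j\equiv0$.

**Case 3: the run is $\{j,j+1\}$, and 0 completes no P square in column $j+1$.** Then $S$ has at most one letter: otherwise the east neighbor of $c$ would be 4, and its column would be in the run.

Put $\theta=dS0$, except that $\theta=d04$ if $s=4$. By Lemmas 3.1 and 3.2 and (3.1),
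$$K_j:\quad x_j\,\theta\,EcE'\simeq-x_jx_{j+1}\,\theta\,\delta c\,EE',$$
$$K_{j+1}:\quad x_{j+1}\,dS\,E\,c\,0\,E'\simeq x_{j+1}\,dSc\,E\,0\,E'+x_jx_{j+1}\,dS0\,\delta c\,EE'.$$
The first term on the last right side gives $J(F',\bar1)$, where $F'$ has 0 on top of column $j+1$. Indeed, a tail in $E$ that starts near $c$ has its first letter adjoined, and any other tail moves back across $Sc$ by Lemma 3.1(c).

The other two terms cancel unless $s=4$. In that case they leave the error
$$-x_jx_{j+1}\,21\,[0,4]\,[\bar1,3]\,EE'.\tag{5.1}$$
The far terms of $\delta3$ vanish here because $2140$ and $2104\equiv0421$ both end in flanks.

**Case 4: the run is $\{j,j+1\}$, and 0 completes a P square in column $j+1$.** The row is then $d34$, with $b$ above 4 and $\{b,d\}=\{1,2\}$. By Lemma 3.2 and (3.1),
$$d\,E_0(x_j)\,34\,E_0(x_{j+1})\,b\simeq d34\,E_0(x_j)E_0(x_{j+1})\,b-X,$$
where
$$X=x_jx_{j+1}\,d\,[\bar1,3]\,[0,4]\,EE'\,b.\tag{5.2}$$
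The same identity with $E_{\bar1}$ in place of $E_0$ has no error. Subtracting, the terms with 0 in these two columns sum to $x_{j+1}\,d34\,E\,0\,E'\,b-X$.

As in Case 3, the first summand gives $J(F',\bar1)$. If $d=1$, it also contains the terms completing $124/356$, which the definition of $J$ omits.

**Case 5: the run begins with top entries $1,2,3$.** By Lemma 3.2 these three letters move in front of their three tails, whether the tails are $E_0$ or $E_{\bar1}$. Subtracting as before, $K_j+K_{j+1}+K_{j+2}$ has the factor $x_{j+2}\,123\,EE'\,0\,E''$.

If the run continues, the next square is far and this term vanishes as in Case 1. Otherwise it equals $J(F',\bar1)+X$, by the identity of Case 4 for $F'$, where $d=2$. This $X$ cancels the $-X$ produced by $F'$ at the next step.

**Summation.** For the last column of a run not covered by Cases 3–5, the adjoining rule is unchanged. There $K_j=J(F',\bar1)$, where $F'$ has 0 on top of column $j$, unless 0 completes an exceptional block. If $\alpha_l=0$, all terms containing $x_l$ vanish, so no cell is added outside $\lambda$.

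Start from $J(\varnothing,N)$ and lower $n$ repeatedly. It remains to account for (5.1), for (5.2) with $d=1$, and for the terms $K_j$ that complete exceptional blocks.

Fix an admissible $F_0$, and a $3\times2$ or $2\times3$ block of smaller letters that can be added to it. Rename these letters $1,\dots,6$. By Lemma 4.2, all the partial fillings involved are admissible, so each occurs once. For a word $w$ in these letters, let $\langle w\rangle$ be the term obtained by reading $w$, followed by the tails of its columns, in the context used for the error.

Lemmas 3.1 and 3.2 return these tails to their own columns in each word used below. For a vertical block, the first tail passes far letters and then one more letter. For a horizontal block the same argument applies, except in $351264$ and $361254$, where the first tail passes three letters $2,t,4$ with $t\ge5$. There the cubic term vanishes because $1\,\delta2\,\delta t\equiv\delta2\,1\,\delta t\equiv0$.

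We need the congruences
$$416523\equiv461523\equiv462153\equiv462315\equiv436215\equiv436152\equiv431652,\tag{5.3}$$
$$462513\equiv462351\equiv436251\equiv436512.\tag{5.4}$$
Negation and reversal turn these into
$$361254\equiv315624,\qquad351264\equiv256134,\qquad315264\equiv215634.\tag{5.5}$$

For a vertical block, the two completing terms are $\langle426153\rangle$ and $\langle436512\rangle$. By (3.1), the error (5.1) is
$$-\langle4[2,6][1,5]3\rangle=-\langle426153\rangle+\langle426513\rangle+\langle462153\rangle-\langle462513\rangle.$$
By (5.3) and (5.4), the total is $\langle426513\rangle+\langle416523\rangle$. These are the terms $J$ for $F_0\cup V_1$ and $F_0\cup V_2$.

For a horizontal block, we have the completing term $\langle215634\rangle$ and the omitted term $\langle356124\rangle$. The error is
$$-\langle3[1,5][2,6]4\rangle=-\langle315264\rangle+\langle315624\rangle+\langle351264\rangle-\langle351624\rangle.$$
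By (5.5) and $351624\equiv356124$, the total is $\langle351264\rangle+\langle361254\rangle$. These are the terms $J$ for $F_0\cup H_1$ and $F_0\cup H_2$.

Thus every admissible array arises exactly once, and all errors are used up. Hence $\mathfrak J_\lambda(\mathbf u)$ is congruent to the sum of the words of the admissible arrays of shape $\lambda$.

Finally, in a tableau $T$ with distinct entries, replace the exceptional blocks
$$13/25/46,\quad12/35/46,\quad124/356,\quad134/256$$
by $V_1,V_2,H_2,H_1$ respectively. By Lemma 4.2 this is a bijection onto the admissible arrays.

In $\operatorname{tr}(T)$, the SE entry of a square $ab/dc$ precedes its NW entry exactly when $b<d$. So $\operatorname{tr}(T)$ respects all arrows not inside a box. Inside the boxes, (5.3) and (5.5) identify the words of the array with the replacements in Definition 2.1. The word of the array is therefore congruent to $\operatorname{read}(T)$. Tableaux with repeated entries contribute zero modulo $I$, and the proof is complete. ∎
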